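\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Endpoints and Cocycle Superrigidity]{Endpoints and Continuous Cocycle
Superrigidity for Shifts over One-Ended Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chung--Jiang and Cohen that the full
shifts over an infinite finitely generated group are continuous cocycle
superrigid exactly when the group has one end. Changing one coordinate at a
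time shows that, over a one-ended group, a cocycle $c(g,x)$ sees only a fixed
finite window of each of the endpoints $x$ and $gx$. A single evaluation of $c$
then provides the transfer map. The same criterion proves Chung and Jiang's
theorem on subshifts with specification, without their mixing hypothesis and
with specification in only one direction. It also reduces the converse to
evaluating an explicit cocycle at two points.
\end{abstract}

\section{Introduction}

An orbit equivalence between free actions produces a cocycle, and untwisting
that cocycle is the main step towards a conjugacy. For Bernoulli shifts of large
classes of groups, Popa's theorems \cite{Popa1,Popa2} untwist every measurable
cocycle with countable target. Li \cite{Li} developed the corresponding passage
from continuous cocycles to continuous orbit equivalence. This leads to the
class $\cG$, introduced in \cite{CJ}, of infinite finitely generated groups $G$
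such that, for all finite sets $A$ and countable discrete groups $H$, all
continuous cocycles $G\times A^G\to H$ are cohomologous to homomorphisms.

Schmidt \cite{Schmidt} showed that $\Z^d\in\cG$ for $d\geq2$. Chung and Jiang
\cite{CJ} proved that a non-torsion group lies in $\cG$ precisely when it has
one end. They derived sufficiency from a theorem on mixing subshifts that have
strong specification along every element of infinite order. Cohen \cite{Cohen}
gave a direct proof for full shifts which also covers torsion groups. His is the
simplest earlier proof we know, and Jiang \cite{Jiang} adapted it to coinduced
actions.

We reprove the results of \cite{CJ,Cohen} in the following form. Throughout,
$G$ is an infinite finitely generated group, $A$ is a finite set containing a
symbol $0$, and $H$ is a discrete group.

\begin{thm}\label{T-sufficient}
Let $G$ have one end and let $X\subset A^G$ be a subshift. Suppose that
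\begin{enumerate}
\item[(a)] $X=A^G$, or
\item[(b)] some homoclinic class of $X$ has strong $a$-specification for some
$a\in G$ of infinite order.
\end{enumerate}
Then every continuous cocycle $c:G\times X\to H$ is cohomologous to a
homomorphism.
\end{thm}

Part (a) is \cite[Theorem 1.2]{Cohen}. Part (b) contains
\cite[Theorem 1.1]{CJ} and has strictly weaker hypotheses
(Example \ref{E-nonmixing}). The converse below is \cite[Theorem 1.2]{CJ} when
$A=H=\Z/2\Z$.

\begin{thm}\label{T-necessary}
If $G$ has more than one end, $|A|\geq2$ and $H$ is nontrivial, then some
continuous cocycle $G\times A^G\to H$ is not cohomologous to a homomorphism.
\end{thm}

Together they give the characterization.

\begin{cor}\label{C-main}
The class $\cG$ consists exactly of the finitely generated groups with one end.
\end{cor}

Here is the idea. If $c(g,x)=b(gx)^{-1}\phi(g)b(x)$ with $b$ continuous, then
there is one finite set $K\subset G$ such that $c(g,x)$ is determined by $g$ and
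the restrictions of $x$ and $gx$ to $K$. We call this the \emph{endpoint
property}. It does not mention $b$, and we prove it before looking for $b$.

First, on a full shift the endpoint property can be tested on two
configurations that differ at one site $p$. Shifting by $g$ moves this
discrepancy from $p$ to $gp$. If neither site is near the identity, one end
lets us write $g$ as a word that steers the discrepancy around the finite set
read by the generators, so the cocycle never detects it.

Second, the endpoint property untwists the cocycle. For any $t\in G$, the
identity
\begin{equation}\label{E-conj}
c(t,sx)\,c(s,x)\,c(t,x)^{-1}=c(tst^{-1},tx)
\end{equation}
holds because $c(t,sx)c(s,x)$ and $c(tst^{-1},tx)c(t,x)$ both equal $c(ts,x)$.
We need it for only finitely many $s$ and $x$, and one distant $t$ makes its
right side independent of $x$.

These two steps, Lemmas \ref{L-onesite} and \ref{L-untwist}, are the whole proof
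for full shifts. The proofs in \cite{CJ,Cohen} instead define $b$ on a
homoclinic class as an eventual value at infinity, prove it uniformly continuous
by gluing configurations along the two halves of a line, and extend it to $X$.
The line is a cyclic subgroup in \cite{CJ} and a bi-infinite geodesic in
\cite{Cohen}. Our proof of (a) has no limit, line or gluing, and it uses one end
for a single finite set. In (b) gluing is the hypothesis, so we do use it. But
we need neither the limit cocycles of \cite{CJ}, nor the matching of transfer
maps from different directions, nor the mixing argument that passes from a
normal subgroup to $G$. For the converse, the group cohomology, duality and
ergodicity used in \cite{CJ} are replaced by a failure of the endpoint property.

Several ingredients come from earlier work. Comparing a cocycle at homoclinic
points, and reading off the transfer map from distant group elements, goes back
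to Schmidt \cite{Schmidt} and underlies both \cite{CJ} and \cite{Cohen}. The use
of one end to reroute a path around a finite set is due to Chung and Jiang. Our
Lemma \ref{L-compare}(2) is a form of \cite[Lemma 2.9]{CJ} and
\cite[Lemma 4.2]{Cohen}, and the first step in the proof of (b) follows
\cite[Lemma 3.5]{CJ}. Single-site changes are a standard tool for Markov random
fields; see \cite{CM}.

Section \ref{S-prelim} fixes notation and compares cocycles at homoclinic
points. Section \ref{S-endpoint} proves the untwisting criterion and recalls
specification. Section \ref{S-sufficient} contains the proof of
Theorem \ref{T-sufficient} and two examples, and Section \ref{S-necessary}
contains the proofs of Theorem \ref{T-necessary} and Corollary \ref{C-main}.
No result of the papers above is used in the proofs.

\section{Cocycles, ends, and homoclinic classes}\label{S-prelim}

\subsection{Trivial cocycles}
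The shift action on $A^G$ is $(gx)_{gp}=x_p$, and a \emph{subshift} is a
nonempty closed invariant subset $X$. We write $x_K$ for the restriction of $x$
to $K\subset G$. By compactness, a map $X\to H$ is continuous if and only if it
depends on finitely many coordinates.

A \emph{continuous cocycle} is a map $c:G\times X\to H$, continuous in the
second variable, with $c(gh,x)=c(g,hx)c(h,x)$. Thus
\begin{equation}\label{E-chain}
c(s_n\cdots s_1,x)=c(s_n,s_{n-1}\cdots s_1x)\cdots c(s_2,s_1x)\,c(s_1,x).
\end{equation}
The cocycles \emph{cohomologous} to $c$ are those of the form
\[
c^b(g,x)=b(gx)\,c(g,x)\,b(x)^{-1},\qquad b:X\to H\text{ continuous}.
\]
A cocycle that is independent of $x$ is a homomorphism, and $c$ is
\emph{trivial} if some $c^b$ is independent of $x$.

\subsection{One-ended groups}
Fix a finite symmetric generating set $S$ of $G$ containing the identity $e$.
We use the Cayley graph in which $g$ is joined to $sg$ for $s\in S$; inversion
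identifies it with the usual one. It is connected and locally finite, so
deleting a finite set leaves finitely many components. The group has \emph{one
end} if exactly one of these components is infinite, whichever finite set is
deleted. That component then has finite complement in $G$. Otherwise $G$ has
\emph{more than one end}.

A \emph{window} for $c$ is a finite set $F\subset G$ such that $x_F$ determines
$c(s,x)$ for every $s\in S$. Every continuous cocycle has a window.

\subsection{Homoclinic classes}
Two points of $X$ are \emph{homoclinic} if they differ at only finitely many
sites. The group permutes the classes of this equivalence relation. A cocycle
$c$ defines a second equivalence relation: write $x\sim_c y$ if
$c(g,x)=c(g,y)$ for all but finitely many $g\in G$. The next lemma is needed
only for Theorem \ref{T-sufficient}(b).

\begin{lem}\label{L-compare}
Let $c$ be a continuous cocycle on $X$, and let $x,y\in X$.
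\begin{enumerate}
\item If $x\sim_c y$ and $gx\sim_c gy$, then $c(g,x)=c(g,y)$.
\item If $G$ has one end, $x$ and $y$ are homoclinic, and $c(g,x)=c(g,y)$ for
infinitely many $g$, then $x\sim_c y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $c(g,x)=c(h,gx)^{-1}c(hg,x)$ for all $h$. For all but finitely many
$h$, neither factor changes when $x$ is replaced by $y$.

(2) Let $F$ be a window, and let $x$ and $y$ agree outside the finite set $P$.
For $g\notin FP^{-1}$ the points $gx$ and $gy$ agree on $F$, so $c(g,x)=c(g,y)$
implies $c(sg,x)=c(sg,y)$ for all $s\in S$. The equality therefore spreads along
paths in $G\setminus FP^{-1}$. The infinite component of this set is cofinite,
so the equality holds at one of its points, and hence at all of them.
\end{proof}

\section{The endpoint property and specification}\label{S-endpoint}

\begin{definition}
A continuous cocycle $c$ on $X$ has the \emph{endpoint property} on a subgroup
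$\Gamma\leq G$ if there is a finite set $K\subset G$ such that, for all
$g\in\Gamma$ and $x,y\in X$,
\begin{equation}\label{E-end}
x_K=y_K\ \text{ and }\ (gx)_K=(gy)_K\quad\Longrightarrow\quad c(g,x)=c(g,y).
\end{equation}
Equivalently, $c(g,\cdot)$ depends only on the coordinates in $K\cup g^{-1}K$.
\end{definition}

A trivial cocycle $b(gx)^{-1}\phi(g)b(x)$ has this property on $G$: take for $K$
a finite set of coordinates that determines $b$. The following converse makes no
assumption on ends.

\begin{lem}\label{L-untwist}
Let $\Gamma\leq G$ be an infinite finitely generated subgroup that preserves a
dense homoclinic class $D\subset X$. If $c$ has the endpoint property on
$\Gamma$, then there is a continuous $b:X\to H$ such that $c^b(g,\cdot)$ is
constant for every $g\in\Gamma$.
\end{lem}

\begin{proof}
Let $K$ be as in \eqref{E-end}, and let $T\ni e$ be a finite symmetric
generating set of $\Gamma$. By density there is a finite set $Y\subset D$ such
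that every $x\in X$ agrees on $TK$ with some $y\in Y$. For such a pair,
$(sx)_K=(sy)_K$ for all $s\in T$.

The set $TY\subset D$ is finite, so its points all agree outside some finite
$P\subset G$. As $\Gamma$ is infinite, we can fix $t\in\Gamma$ with
$tP\cap K=\varnothing$. Then \emph{all points of $tTY$ agree on $K$}. By
\eqref{E-end}, for $z\in TY$ the value $c(t,z)$ depends only on $z_K$. So
\[
b(x):=c(t,z),\qquad\text{where }z\in TY\text{ and }z_K=x_K,
\]
defines a continuous map on $X$.

Let $s\in T$ and $x\in X$, and choose $y\in Y$ as above. Then $b(x)=c(t,y)$,
$b(sx)=c(t,sy)$ and, by \eqref{E-end}, $c(s,x)=c(s,y)$. Hence \eqref{E-conj}
gives
\[
c^b(s,x)=c(t,sy)\,c(s,y)\,c(t,y)^{-1}=c(tst^{-1},ty).
\]
The endpoints $ty$ and $tsy$ lie in $tTY$, so by \eqref{E-end} the right side is
the same for all $y\in Y$. Thus $c^b(s,\cdot)$ is constant for $s\in T$, and
\eqref{E-chain} extends this to $\Gamma$.
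\end{proof}

For general subshifts, the endpoint property will come from the following
condition of Chung and Jiang.

\begin{definition}\label{D-spec}
A homoclinic class $D\subset X$ has \emph{strong $a$-specification} if
\begin{enumerate}
\item[(i)] $D$ is dense and $aD=D$;
\item[(ii)] for each finite $F\subset G$ there is a finite $K\subset G$ such
that, whenever $x,x'\in D$ agree on $K$, some $y\in D$ agrees with $x$ on $a^kF$
and with $x'$ on $a^{-k}F$ for all $k\geq0$.
\end{enumerate}
\end{definition}

This is equivalent to \cite[Definition 3.1]{CJ}. There $F$ and $K$ are balls,
which makes no difference since each finite set lies in a ball. In place of (i)
it is required that $D\cap a^{-1}D$ be dense, which is the same condition since
the classes $D$ and $a^{-1}D$ are equal or disjoint.

\section{Sufficiency of one end}\label{S-sufficient}

\begin{lem}\label{L-onesite}
If $G$ has one end, then every continuous cocycle $c$ on $A^G$ has the endpoint
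property on $G$.
\end{lem}

\begin{proof}
Let $F$ be a window, and let $K$ be the complement in $G$ of the infinite
component of $G\setminus F$. This is a finite set. Fix $g\in G$. Since
$c(g,\cdot)$ depends on finitely many coordinates, which can be changed one at a
time, it suffices to prove $c(g,x)=c(g,y)$ when $x$ and $y$ differ at a single
site $p\notin K\cup g^{-1}K$.

Both $p$ and $gp$ lie outside $K$, so there is a path
\[
p,\quad s_1p,\quad s_2s_1p,\quad\dots,\quad s_n\cdots s_1p=gp\qquad(s_i\in S)
\]
that avoids $F$. In particular $g=s_n\cdots s_1$. For $0\leq i<n$, the points
$s_i\cdots s_1x$ and $s_i\cdots s_1y$ differ only at the site $s_i\cdots s_1p$,
so they agree on $F$. The products \eqref{E-chain} for $c(g,x)$ and $c(g,y)$ are
therefore equal factor by factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-sufficient}]
(a) The configurations with finitely many nonzero symbols form a dense
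$G$-invariant homoclinic class. Apply Lemma \ref{L-onesite}, and then
Lemma \ref{L-untwist} with $\Gamma=G$.

(b) Let $D$ have strong $a$-specification. Choose a finite $F$ such that $x_F$
determines $c(a^{\pm1},x)$, and take $K$ from Definition \ref{D-spec}(ii).

Suppose that $x,x'\in D$ agree on $K$, and let $y$ be the point provided by
specification. For $k\geq0$, the points $a^{-k}x$ and $a^{-k}y$ agree on $F$, as
do $a^kx'$ and $a^ky$. By \eqref{E-chain},
\[
c(a^{-n},x)=c(a^{-n},y)\quad\text{and}\quad c(a^n,x')=c(a^n,y)\qquad(n\geq0).
\]
Since $a$ has infinite order, Lemma \ref{L-compare}(2) gives
$x\sim_c y\sim_c x'$.

So points of $D$ that agree on $K$ are $\sim_c$-equivalent. As $aD=D$,
Lemma \ref{L-compare}(1) yields \eqref{E-end} for $g\in\langle a\rangle$ and
points of $D$. It then holds for all points of $X$, because $D$ is dense and,
for fixed $g$, the triple $(x_K,(gx)_K,c(g,x))$ is locally constant in $x$. By
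Lemma \ref{L-untwist} with $\Gamma=\langle a\rangle$, there is a cohomologous
cocycle $c'$ such that every $c'(a^n,\cdot)$ is constant.

Now Lemma \ref{L-compare}(2), applied to $c'$, shows that \emph{any} two
homoclinic points of $X$ are $\sim_{c'}$-equivalent. For $x,y\in D$ and $g\in G$
the pairs $(x,y)$ and $(gx,gy)$ are both homoclinic, so $c'(g,x)=c'(g,y)$ by
Lemma \ref{L-compare}(1). Thus $c'(g,\cdot)$ is constant on the dense set $D$,
and hence on $X$.
\end{proof}

\begin{remark}
In case (a) the result is explicit. Take $K$ from Lemma \ref{L-onesite} and any
$t$ with $tS^2K\cap K=\varnothing$. Let $\bar0$ be the zero configuration, and
let $\hat x$ equal $x$ on $K$ and $0$ elsewhere. In Lemma \ref{L-untwist} we may
take $T=S$ and let $Y$ consist of the configurations supported in $SK$. This
gives
\[
c(g,x)=c(t,\widehat{gx})^{-1}\;c(tgt^{-1},\bar0)\;c(t,\hat x)
\qquad(g\in G,\ x\in A^G).
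\]
\end{remark}

\subsection{Examples}

\begin{example}
Suppose that replacing any one symbol of a point of $X$ by $0$ gives another
point of $X$. The generalized golden mean subshifts considered in \cite{CJ} are
of this kind. The proof of (a) applies to $X$ over every one-ended group.
Indeed, the finitely supported points of $X$ are still dense. In
Lemma \ref{L-onesite}, we compare two points that agree on $K\cup g^{-1}K$ by
setting to $0$, one at a time and in both points, the finitely many other
coordinates on which $c(g,\cdot)$ depends.
\end{example}

\begin{example}\label{E-nonmixing}
Let $X\subset\{0,1\}^{\Z^2}$ consist of the configurations with at most one $1$
in each column. It is not topologically mixing, since the cylinder
$\{x:x_{(0,0)}=1\}$ is disjoint from all its other vertical translates. So
\cite[Theorem 1.1]{CJ} does not apply. However, the class of finitely supported
points has strong $(1,0)$-specification. Given $F\subset K=[-r,r]^2$ and points
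$x,x'$ of this class that agree on $K$, let $y$ equal $x$ on
$[-r,\infty)\times[-r,r]$, equal $x'$ on $(-\infty,r]\times[-r,r]$, and vanish
elsewhere. Each column of $y$ is a truncated column of $x$ or $x'$, so $y\in X$.
\end{example}

\section{Necessity of one end}\label{S-necessary}

When $G$ has several ends, we count the nonzero symbols that $g$ carries across
a finite cut. For $A=H=\Z/2\Z$, this is the cocycle that the construction of
\cite[Section 5]{CJ} attaches to an almost invariant set, via Specker's
description of ends \cite{Specker}. What changes is the proof that it is
nontrivial.

\begin{proof}[Proof of Theorem \ref{T-necessary}]
Choose a finite $P\subset G$ such that $G\setminus P$ has at least two infinite
components, and let $E$ be one of them. Only finitely many edges leave $E$,
since each ends in $P$. So $\one_E(gp)=\one_E(p)$ for all but finitely many $p$
when $g\in S$, and hence for each $g\in G$ by induction on word length. Thus
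\[
n(g,x):=\sum_{p\,:\,x_p\neq0}\bigl(\one_E(gp)-\one_E(p)\bigr)
\]
is a finite sum that depends on finitely many coordinates of $x\in A^G$. Since
$(hx)_{hp}=x_p$, we have
\[
n(g,hx)=\sum_{p\,:\,x_p\neq0}\bigl(\one_E(ghp)-\one_E(hp)\bigr)=n(gh,x)-n(h,x).
\]
Fix $\eta\neq e_H$ in $H$. Then $c(g,x):=\eta^{n(g,x)}$ is a continuous cocycle.

Let $K\subset G$ be finite. As $E$ and its complement are infinite, we can pick
$p\notin E\cup K$ and $q\in E\setminus K$. Put $g=qp^{-1}$, and let $x$ be
nonzero exactly at $p$. Both $x$ and $gx$ agree with the fixed point $\bar0$ on
$K$, yet $c(g,x)=\eta\neq e_H=c(g,\bar0)$. So $c$ does not have the endpoint
property on $G$, and it is not trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-main}]
One-ended groups lie in $\cG$ by Theorem \ref{T-sufficient}(a), and
Theorem \ref{T-necessary} excludes all other infinite finitely generated groups.
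\end{proof}

\end{document}
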